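\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Homz}[1]{\mathrm{Hom}(#1,\Z)}
\newcommand{\Extz}[1]{\mathrm{Ext}(#1,\Z)}

\title{A short proof of representation stability for homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kupers and Miller that the cohomology groups of a $1$-connected co-$\FI$-space are finitely generated $\FI$-modules exactly when its derived dual homotopy groups are, including their rational bounds on weight and stability degree. All four parts come from the Postnikov tower and the Serre spectral sequence. We deduce representation stability for the homotopy groups of configuration spaces, and correct the range for non-compact $3$-manifolds.
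\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Write $F_k(M)$ for the space of injections of $[k]=\{1,\ldots,k\}$ into a manifold $M$, and $C_k(M)=F_k(M)/\fS_k$ for its quotient by the symmetric group. These spaces have the same groups $\pi_i$ for $i\geq 2$. Kupers and Miller \cite{KM} showed that the duals of these groups are representation stable when $M$ is $1$-connected of dimension at least $3$. They obtained this from a general theorem that transfers stability between cohomology and homotopy. Our purpose is to give a simpler proof of that theorem.

\begin{convention}
Manifolds have the homotopy type of a finite complex. A space has finite type if each of its integral homology groups is finitely generated. We abbreviate $\Hom(\pi_i(X),\Q)$ to $\pi^i(X)$. Statements quoted from \cite{KM}, and their numbers, are those of the arXiv version.
\end{convention}

\subsection{Stability for homotopy groups of configuration spaces}
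Let $\FI$ be the category of finite sets and injections. Forgetting points makes the spaces $F_k(M)$ into a contravariant functor $F(M)$ on $\FI$. Its cohomology groups are therefore $\FI$-modules in the sense of \cite{CEF}, and so are its dual homotopy groups when the spaces are $1$-connected. The terminology for $\FI$-modules is recalled in Section \ref{secFI}.

\begin{theorem}\label{config}
Let $M$ be a $1$-connected manifold of dimension $d\geq 3$, and let $i\geq 2$.
\begin{enumerate}[(i)]
\item The $\FI$-modules $\Homz{\pi_i(F(M))}$ and $\Extz{\pi_i(F(M))}$ are finitely generated.
\item The sequence $\pi^i(F_k(M))$ is uniformly representation stable for $k\geq 4(i-1)$.
\item If $M$ is non-compact, it is uniformly representation stable for $k\geq 2+2\lfloor\frac{i-1}{d-2}\rfloor$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are from Theorems 1.3 and 1.2 of \cite{KM}. For non-compact $M$ the latter asserts the range $k\geq 2(i-1)$. Part (iii) implies this when $d\geq 4$. When $d=3$ it gives only $k\geq 2i$, and the range $k \geq 2(i-1)$ is in fact false: see Example \ref{exR3}.

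\subsection{The comparison between cohomology and dual homotopy groups}
A \emph{homotopy co-$\FI$-space} is a functor from $\FI^{\mathrm{op}}$ to the category of spaces and homotopy classes of maps. We call it $1$-connected, or of finite type, if all its values are. This is the main theorem.

\begin{theorem}\label{main}
Let $X$ be a $1$-connected homotopy co-$\FI$-space of finite type.
\begin{enumerate}[(i)]
\item If every $H^i(X;\Z)$ is finitely generated, then so are all $\Homz{\pi_i(X)}$ and $\Extz{\pi_i(X)}$.
\item If all $\Homz{\pi_i(X)}$ and $\Extz{\pi_i(X)}$ are finitely generated, then so is every $H^i(X;\Z)$.
\end{enumerate}
Now let $0\leq b\leq c$ be real numbers.
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item Assume each $H^i(X;\Q)$ has weight $\leq bi$ and stability degree $\leq ci$. Then for $i\geq2$ the module $\pi^i(X)$ has weight $\leq 2b(i-1)$ and stability degree $\leq 2(b+c)(i-1)$, and it is uniformly representation stable for $n\geq 2(b+c)(i-1)$.
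\item Assume each $\pi^i(X)$ has weight $\leq bi$ and stability degree $\leq ci$. Then $H^i(X;\Q)$ has weight $\leq bi$ and stability degree $\leq (b+c)i$.
\end{enumerate}
\end{theorem}

The case $b=c$ is Theorem 1.5 of \cite{KM}, with $2ci$ in (iv) in place of $c(2i+1)$. (A negative $c$, which is allowed there, forces $X$ to be rationally trivial.) Homotopy co-$\FI$-spaces include both the strict and the semistrict diagrams of \cite{KM}. The variant with two slopes $c_1,c_2$ in \cite[Theorem 4.12]{KM} follows on taking $b=c_1$ and $c=\max(c_1,c_2)$.

\subsection{Relationship to earlier work}
The proof in \cite{KM} first develops a theory of homotopy fibers for semistrict diagrams. It then treats the four parts separately: (i) with the Whitehead tower, (ii) with the Postnikov tower, (iii) with the Eilenberg--Moore spectral sequence and the Milnor--Moore theorem, and (iv) with Quillen's Lie models. The integral parts also use the geometric realization and Rothenberg--Steenrod spectral sequences.

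Of these tools we keep only the Postnikov tower with its Serre spectral sequences. Three observations make this possible.
\begin{enumerate}[(1)]
\item The dual of $\pi_i(X)$ sits in the long exact sequence comparing $X$ with its Postnikov section $P_{i-1}X$, which involves only lower homotopy groups. So the argument for (ii) and (iv) also gives (i) and (iii), by induction on $i$.
\item Spectral sequences and long exact sequences are objects of ordinary categories. So the ones we need are automatically functors on the homotopy category, and no base points or homotopies have to be chosen.
\item Injectivity of the maps $V_n\to V_{n+1}$ of an $\FI$-module forces injectivity of the stabilization maps on its coinvariants. This reduces stability of tensor products to counting orbits, and it keeps the ranges from deteriorating during the induction.
\end{enumerate}

The integral argument is modeled on Serre's theory of classes of abelian groups \cite{Se}, as presented in \cite[Chapter 1]{Ha}. The outline of (ii), including the idea of resolving the torsion part by levelwise free modules, is that of \cite{KM}. So is the idea of comparing dimensions of coinvariants of tensor products. Treating injectivity and surjectivity separately in a spectral sequence comes from \cite{CEF}, and our Lemma \ref{lemrepstab} adapts Proposition 3.3.3 of that paper. Lemma \ref{leminj} is a form of Church's monotonicity \cite{Ch}; compare \cite[Lemma 2.1.1]{Bo}.

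For configuration spaces there is a different approach due to Gu\`es \cite{Gu}, through $\FI$-homology in $\infty$-categories and the generalized Blakers--Massey theorem. It starts from connectivity estimates for cubes of spaces instead of from cohomology groups. It gives explicit integral ranges in Theorem \ref{config}(i), which we do not recover.

\subsection{Organization of the paper}
Section \ref{secFI} contains the algebra and Section \ref{secdiag} sets up the Postnikov tower. Theorem \ref{main} is proved in Section \ref{secmain}, and Theorem \ref{config} in Section \ref{secap}.

\section{Properties of $\FI$-modules}\label{secFI}
An $\FI$-module over a ring is a functor $V$ from $\FI$ to modules over that ring, and $V_n$ is its value on $[n]$. Tensor products are formed levelwise. We write $M(m)$ for the $\FI$-module whose value on a set $S$ is free on the injections $[m]\to S$.

\subsection{Finite generation over $\Z$}
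An $\FI$-module is \emph{finitely generated} if it is a quotient of a finite sum of modules $M(m)$. This property passes to quotients and extensions. We quote two further facts: over $\Z$ it passes to submodules \cite[Theorem A]{CEFN} and to tensor products \cite[Proposition 2.3.6]{CEF}. In particular each finitely generated $W$ has a presentation
\begin{equation}\label{eqpres}
0\to R\to L\to W\to 0
\end{equation}
in which $R$ and $L$ are finitely generated $\FI$-modules whose values are free abelian groups of finite rank.

\subsection{Weight and stability degree over $\Q$}
In the rest of this section $\FI$-modules take values in finite-dimensional $\Q$-vector spaces. For a partition $\mu$, let $V_\mu$ be the corresponding irreducible representation of $\fS_{|\mu|}$, and put $V(\mu)_n=V_{(n-|\mu|,\mu_1,\mu_2,\ldots)}$ for $n\geq|\mu|+\mu_1$. For $k,q\geq0$, the inclusion $[k]\subset[k+1]$ induces a map of coinvariants
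\[
T\colon (V_{[q]\sqcup[k]})_{\fS_k}\longrightarrow (V_{[q]\sqcup[k+1]})_{\fS_{k+1}}.
\]
It is $\fS_q$-equivariant, and its source and target are exact functors of $V$.

\begin{definition}[\cite{CF,CEF}]
Let $V$ be an $\FI$-module.
\begin{enumerate}[(i)]
\item It has \emph{weight $\leq s$} if $|\mu|\leq s$ whenever $V(\mu)_n$ occurs in some $V_n$.
\item It has \emph{stability degree $\leq r$} if $T$ is bijective for all $k\geq r$ and all $q$.
\item It is \emph{uniformly representation stable for $n\geq N$} if, for these $n$, the map $V_n\to V_{n+1}$ is injective, the $\fS_{n+1}$-translates of its image span $V_{n+1}$, and $V_n\cong\bigoplus_\mu V(\mu)_n^{\oplus c_\mu}$ with $c_\mu$ independent of $n$.
\end{enumerate}
\end{definition}

Weight bounds pass to subquotients and extensions, and they add under tensor products \cite[Proposition 3.2.2]{CEF}.

For $q=|\mu|$, let $M(\mu)=M(q)\otimes_{\fS_q}V_\mu$. This is a direct summand of $M(q)$, and $M(\mu)_n$ is induced from the representation $V_\mu\boxtimes\Q$ of $\fS_q\times\fS_{n-q}$. Frobenius reciprocity and Pieri's rule give
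\begin{align}
\Hom_{\fS_n}(M(\mu)_n,W)&\cong\Hom_{\fS_q}(V_\mu,W_{\fS_{n-q}}),\label{eqfrob}\\
M(\mu)_n&\cong V(\mu)_n\oplus\textstyle\bigoplus_\nu V(\nu)_n\qquad\text{for }n\geq2|\mu|.\label{eqpieri}
\end{align}
Here $\nu$ runs over the partitions obtained by removing a non-empty horizontal strip from $\mu$. All that matters is that $|\nu|<|\mu|$ and that this set does not depend on $n$.

\subsubsection{The condition used in the induction}
Fix real numbers $r\geq s\geq0$.

\begin{definition}
A pair $(k,q)$ is \emph{admissible} if $k\geq r$ and $k+q\geq r+s$. An $\FI$-module is \emph{$T$-injective}, respectively \emph{$T$-bijective}, if $T$ is injective, respectively bijective, for every admissible pair.
\end{definition}

Both properties pass to direct sums and direct summands. Directly from the definitions,
\begin{equation}\label{eqimp}
\text{stability degree}\leq r\quad\Longrightarrow\quad T\text{-bijective}\quad\Longrightarrow\quad\text{stability degree}\leq r+s.
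\end{equation}

\begin{lemma}\label{lemrepstab}
A $T$-bijective module $V$ of weight $\leq s$ is uniformly representation stable for $n\geq r+s$.
\end{lemma}

\begin{proof}
Let $n\geq r+s$, so that $n\geq 2s$. For each $q\leq s$ the pair $(n-q,q)$ is admissible, so
\[T\colon (V_n)_{\fS_{n-q}}\to(V_{n+1})_{\fS_{n+1-q}}\]
is an isomorphism. Let $K$ be the kernel of $V_n\to V_{n+1}$, and let $C$ be the quotient of $V_{n+1}$ by the translates of the image. Then $K_{\fS_{n-q}}$ embeds in $\ker T$, and $C_{\fS_{n+1-q}}$ is a quotient of $\mathrm{coker}\,T$, so both vanish. By \eqref{eqfrob} and \eqref{eqpieri}, neither $K$ nor $C$ has a constituent $V(\mu)$ with $|\mu|\leq s$. Hence $K=0$ and $C=0$.

By \eqref{eqfrob} again, $\dim\Hom_{\fS_n}(M(\mu)_n,V_n)$ is independent of $n\geq r+s$ when $|\mu|\leq s$. By \eqref{eqpieri} and induction on $|\mu|$, so is the multiplicity of $V(\mu)_n$ in $V_n$.
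\end{proof}

\begin{lemma}\label{leminj}
If $V_n\to V_{n+1}$ is injective for all $n\geq r+s$, then $V$ is $T$-injective.
\end{lemma}

\begin{proof}
Let $(k,q)$ be admissible. Represent an element of $\ker T$ by an $\fS_k$-invariant vector $v\in V_{[q]\sqcup[k]}$. For a $k$-element subset $A\subset[2k+1]$, let $v_A\in V_{[q]\sqcup[2k+1]}$ be the image of $v$ under any injection that fixes $[q]$ pointwise and maps $[k]$ onto $A$. The image of $v$ in $V_{[q]\sqcup[k+1]}$ has average zero over $\fS_{k+1}$. Pushing this relation forward gives
\[
\sum_{A\subset B}v_A=0\qquad\text{for every $(k+1)$-element subset }B\subset[2k+1].
\]
The matrix $U$ of this linear system is invertible \cite{Go}. We recall the standard reason. Let $D$ be the inclusion matrix with the same columns as $U$ and with rows indexed by $(k-1)$-element subsets. Off the diagonal, $U^\top U$ and $D^\top D$ both have entry $1$ if $|A\cap A'|=k-1$ and $0$ otherwise. Their diagonal entries are $k+1$ and $k$. So $U^\top U=D^\top D+I$ is positive definite.

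Thus every $v_A$ is zero. As $k+q\geq r+s$, the hypothesis gives $v=0$.
\end{proof}

\subsubsection{Tensor products}

\begin{lemma}\label{lemtensor}
Let $V^1,\ldots,V^l$ be uniformly representation stable for $n\geq r+s$. Then $V=V^1\otimes\cdots\otimes V^l$ is $T$-injective. If moreover $V^j$ has weight $\leq s_j$, where $s_j \geq 0$ and $\sum s_j\leq s$, then $V$ is $T$-bijective and has weight $\leq s$.
\end{lemma}

\begin{proof}
A tensor product of injective linear maps is injective, so the first claim follows from Lemma \ref{leminj}. Weights add, so it remains to show that the source and target of $T$ have equal dimension for admissible $(k,q)$.

Inverting the unitriangular system \eqref{eqpieri}, we can write the class of $V^j_n$ in the representation ring of $\fS_n$ as an integer combination of the $M(\mu)_n$ with $|\mu|\leq s_j$. The coefficients do not depend on $n\geq r+s$. It therefore suffices to compare dimensions for $M(\mu^1)\otimes\cdots\otimes M(\mu^l)$ with $\sum|\mu^j|\leq s$. This is a direct summand of $M(m_1)\otimes\cdots\otimes M(m_l)$, where $m_j=|\mu^j|$.

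The coinvariants of the latter have as a basis the $\fS_k$-orbits of tuples of injections $[m_j]\to[q]\sqcup[k]$. An orbit is determined by which elements go to each point of $[q]$ and by which of the other elements have equal images. Every possible pattern occurs once $k\geq\sum m_j$. So $T$ is bijective for $k\geq s$ on this module, and hence on its summands.
\end{proof}

\subsubsection{Spectral sequences}
Call a graded $\FI$-module $G$ \emph{$m$-good} if $G^j$ is $T$-bijective of weight $\leq s$ for all $j\leq m$, and $G^{m+1}$ is $T$-injective.

\begin{lemma}\label{lemss}
Consider a first quadrant cohomological spectral sequence of $\FI$-modules, graded by total degree. If its $E_2$-page is $m$-good, then so is its abutment.
\end{lemma}

\begin{proof}
The weight bound passes to subquotients and extensions. For a fixed admissible pair, $T$ is a map of spectral sequences of vector spaces, because taking coinvariants is exact. Suppose a map of cochain complexes is bijective in degrees $\leq m$ and injective in degree $m+1$. Then it is bijective on cocycles in degrees $\leq m$ and on coboundaries in degrees $\leq m+1$. So the induced map on cohomology is again bijective in degrees $\leq m$ and injective in degree $m+1$. This property of $T$ thus holds on every page, hence on $E_\infty$, and hence on the finitely filtered abutment.
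\end{proof}

\section{Postnikov towers of diagrams}\label{secdiag}
The next lemma takes care of all questions of coherence.

\begin{lemma}\label{lemho}
Let $G$ be a functor of either variance from $1$-connected spaces to any category. If $G$ sends weak equivalences to isomorphisms, then it agrees on homotopic maps. Hence it can be applied to $1$-connected homotopy co-$\FI$-spaces.
\end{lemma}

\begin{proof}
The two end inclusions $Y\to Y\times[0,1]$ are sections of the projection, which $G$ inverts. So they have the same image under $G$.
\end{proof}

Let $Y$ be a single $1$-connected space. Paths identify its homotopy groups at different base points canonically, so $\pi_i(Y)$ is a functor of the unbased space. After replacing $Y$ by the realization of its singular set, there is a functorial Postnikov tower $Y\to\cdots\to P_2Y\to P_1Y\simeq *$, which also needs no base point \cite[Chapter VI]{GJ}. We apply Lemma \ref{lemho} to the following two functors of $Y$.

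The first is the Serre spectral sequence of $P_tY\to P_{t-1}Y$ for $t\geq 2$, from the $E_2$-page on and together with its filtered abutment. Each homotopy fiber is an Eilenberg--Mac Lane space whose $t$th homotopy group is canonically $\pi_t(Y)$, and the effect on cohomology of a map between such spaces is determined by its effect on $\pi_t$. So the coefficient system is constant, and naturally in $Y$ we have
\begin{equation}\label{eqserre}
E_2^{p,q}=H^p\big(P_{t-1}Y;H^q(K(\pi_t(Y),t))\big)\Longrightarrow H^{p+q}(P_tY).
\end{equation}

The second is the long exact cohomology sequence of the pair $(P,Y)$, where $i\geq2$ and $P$ is the mapping cylinder of $Y\to P_{i-1}Y$. This pair is $i$-connected and $\pi_{i+1}(P,Y)\cong\pi_i(Y)$. The relative Hurewicz theorem and the universal coefficient theorem give natural maps
\begin{equation}\label{eqrel}
\Homz{\pi_i(Y)}\cong H^{i+1}(P,Y;\Z),\qquad \Extz{\pi_i(Y)}\hookrightarrow H^{i+2}(P,Y;\Z).
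\end{equation}
With rational coefficients they give a natural exact sequence
\begin{equation}\label{eqfive}
H^i(P)\to H^i(Y)\to\pi^i(Y)\to H^{i+1}(P)\to H^{i+1}(Y).
\end{equation}

By Lemma \ref{lemho}, \eqref{eqserre}, \eqref{eqrel} and \eqref{eqfive} are statements about $\FI$-modules when $Y$ is replaced by a $1$-connected homotopy co-$\FI$-space $X$. So is the isomorphism $H^i(X)\cong H^i(P_iX)$. If $X$ has finite type, then its homotopy groups are levelwise finitely generated by Serre's theorem \cite{Se}.

\section{Proof of the main theorem}\label{secmain}
Throughout this section $X$ is as in Theorem \ref{main}.

\subsection{The integral statements}
Cohomology has integer coefficients here. A diagram of spaces has \emph{finitely generated cohomology} if each of its cohomology groups is a finitely generated $\FI$-module. By a \emph{fiber sequence} $F\to E\to B$ we mean either a stage of the Postnikov tower of $X$, or a strict co-$\FI$-diagram of based Serre fibrations with $F$ connected and $B$ $1$-connected. In both cases we have a spectral sequence of $\FI$-modules $H^p(B;H^q(F))\Rightarrow H^{p+q}(E)$.

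\begin{lemma}\label{lemfib}
Let $F\to E\to B$ be a fiber sequence in which $F$ has finitely generated cohomology.
\begin{enumerate}[(i)]
\item If $B$ has finitely generated cohomology, then so does $E$.
\item If $E$ is levelwise contractible, then $B$ has finitely generated cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
A presentation \eqref{eqpres} of $W=H^q(F)$ gives an exact sequence
\[
H^p(B)\otimes L\to H^p(B;W)\to H^{p+1}(B)\otimes R .
\]
So $E_2^{p,q}$ is finitely generated whenever $H^p(B)$ and $H^{p+1}(B)$ are. This proves (i).

For (ii), let $p\geq1$ and assume by induction that $H^j(B)$ is finitely generated for $j<p$. Then $E_2^{j,q}$ is finitely generated for $j\leq p-2$. Since $E_\infty^{p,0}=0$, the module $H^p(B)=E_2^{p,0}$ has a finite filtration whose quotients are images of differentials from these columns. It is therefore finitely generated.
\end{proof}

\begin{proposition}\label{propem}
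Let $A$ be a functor from $\FI^{\mathrm{op}}$ to finitely generated abelian groups such that $A^*=\Homz{A}$ and $\Extz{A}$ are finitely generated $\FI$-modules. Then $K(A,t)$ has finitely generated cohomology for all $t\geq2$.
\end{proposition}

\begin{proof}
We use the functorial Eilenberg--Mac Lane spaces given by the Dold--Kan correspondence, which turns short exact sequences of chain complexes into fibrations.

First let $A$ be levelwise free. Then $K(A,1)$ is levelwise equivalent to a torus, and its $j$th cohomology $\bigwedge^jA^*$ is a quotient of $(A^*)^{\otimes j}$. The claim follows by induction on $t$, applying Lemma \ref{lemfib}(ii) to the path fibration over $K(A,t)$.

Next let $A$ be levelwise finite, so that $A\cong\Extz{\Extz{A}}$ naturally. Dualizing a presentation \eqref{eqpres} of $\Extz{A}$ gives an exact sequence $0\to L^*\to R^*\to A\to0$. The complex $L^*\to R^*$, placed in degrees $t+1$ and $t$, is thus a model for $K(A,t)$. Its subcomplex $R^*$ and quotient $L^*$ give a fiber sequence
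\[
K(R^*,t)\to K(A,t)\to K(L^*,t+1).
\]
The first case applies to both ends, because $R^{**}=R$ and $L^{**}=L$. Now use Lemma \ref{lemfib}(i).

In general let $A'\subset A$ be the torsion subgroup. Then $\Extz{A'}=\Extz{A}$ and $(A/A')^*=A^*$. So the two cases above and Lemma \ref{lemfib}(i) apply to $K(A',t)\to K(A,t)\to K(A/A',t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
Proposition \ref{propem}, Lemma \ref{lemfib}(i) and induction on $t$ prove the following.
\begin{itemize}
\item[$(*)$] If $\Homz{\pi_a(X)}$ and $\Extz{\pi_a(X)}$ are finitely generated for all $a\leq t$, then $P_tX$ has finitely generated cohomology.
\end{itemize}
Since $H^i(X)\cong H^i(P_iX)$, this gives (ii).

For (i), let $i\geq2$ and assume by induction that the conclusion holds in degrees below $i$. By $(*)$, $P=P_{i-1}X$ has finitely generated cohomology. So does $X$, and hence so does the pair $(P,X)$, by its long exact sequence. The conclusion in degree $i$ now follows from \eqref{eqrel}.
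\end{proof}

\subsection{The rational statements}
Cohomology now has rational coefficients. The following proposition plays the role of $(*)$.

\begin{proposition}\label{proprat}
Fix $r\geq s\geq0$ and integers $t,m\geq1$. Suppose that for $2\leq a\leq t$ the module $\pi^a(X)$ is uniformly representation stable for $n\geq r+s$ and has weight $\leq s_a$, with $s_a\geq 0$. Suppose also that
\[
s_{a_1}+\cdots+s_{a_l}\leq s\qquad\text{whenever }2\leq a_1,\ldots,a_l\leq t\text{ and }a_1+\cdots+a_l\leq m.
\]
Then $H^*(P_tX)$ is $m$-good.
\end{proposition}

\begin{proof}
Recall that $\Lambda_a=H^*(K(\pi_a(X),a))$ is the free graded-commutative algebra on $\pi^a(X)$ placed in degree $a$. For $1\leq u\leq t$ put
\[
G_u=H^*(P_uX)\otimes\Lambda_{u+1}\otimes\cdots\otimes\Lambda_t .
\]
The degree $j$ part of $G_1$ is a finite sum of direct summands of modules $\pi^{a_1}(X)\otimes\cdots\otimes\pi^{a_l}(X)$ with $a_1+\cdots+a_l=j$. So $G_1$ is $m$-good by Lemma \ref{lemtensor}. Tensoring the spectral sequence \eqref{eqserre} for $P_uX\to P_{u-1}X$ with $\Lambda_{u+1}\otimes\cdots\otimes\Lambda_t$ gives a spectral sequence with $E_2$-page $G_{u-1}$ and abutment $G_u$. By Lemma \ref{lemss} every $G_u$ is $m$-good, and $G_t=H^*(P_tX)$.
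\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
As $H^0(X)$ is constant and $H^1(X)=0$, we may assume $i\geq2$. Take $s=bi$ and $r=ci$. For $a\leq i$ the module $\pi^a(X)$ has weight $\leq s$ and stability degree $\leq r$. By \eqref{eqimp} and Lemma \ref{lemrepstab} it is uniformly representation stable for $n\geq r+s$. Proposition \ref{proprat} with $t=m=i$ and $s_a=ba$ shows that $H^i(X)\cong H^i(P_iX)$ is $T$-bijective of weight $\leq s$. By \eqref{eqimp} its stability degree is $\leq r+s=(b+c)i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
We use induction on $i$. Take $s=2b(i-1)$ and $r=2c(i-1)$. By \eqref{eqimp} and Lemma \ref{lemrepstab}, it is enough to show that $\pi^i(X)$ is $T$-bijective of weight $\leq s$. For $i=2$ this holds because $\pi^2(X)\cong H^2(X)$.

Let $i\geq3$. We apply Proposition \ref{proprat} with $t=i-1$, $m=i+1$ and $s_a=2b(a-1)$. The inductive hypothesis supplies the assumptions on the modules $\pi^a(X)$. The required inequality is clear when $l\leq1$, since $a_1<i$. When $l\geq2$ we have
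\[
s_{a_1}+\cdots+s_{a_l}\leq 2b(i+1-l)\leq s .
\]
So for $P=P_{i-1}X$, both $H^i(P)$ and $H^{i+1}(P)$ are $T$-bijective of weight $\leq s$.

Since $i+1\leq2(i-1)$, the modules $H^i(X)$ and $H^{i+1}(X)$ have weight $\leq s$ and stability degree $\leq r$, so they too are $T$-bijective. These are the four outer terms of \eqref{eqfive}. By exactness the middle term $\pi^i(X)$ has weight $\leq s$, and by the five lemma it is $T$-bijective.
\end{proof}

\begin{remark}
The versions in \cite{KM} for the category $\FI\#$ of finite sets and partial injections follow by restriction to $\FI$. Indeed, finite generation and weight depend only on the underlying $\FI$-module. Moreover a rational $\FI\#$-module is a direct sum of modules $M(\mu)$ \cite[Theorem 4.1.5]{CEF}, so a bound on its weight also bounds its stability degree.
\end{remark}

\section{Application to configuration spaces}\label{secap}
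Let $M$ be a $1$-connected manifold of dimension $d\geq3$, and let $Y_k$ be the complement of $k$ points in $M$. Each $Y_k$ is $1$-connected, so the fibrations $Y_k\to F_{k+1}(M)\to F_k(M)$ of \cite{FN} show that $F(M)$ is $1$-connected. As in \cite{KM}, the input is the following result on cohomology.

\begin{theorem}[{\cite[Theorem E]{CEFN}, \cite[Theorem 6.3.1]{CEF}}]\label{thmcoh}
For a connected orientable manifold $M$ of dimension at least $3$, each $H^i(F(M);\Z)$ is a finitely generated $\FI$-module, and $H^i(F(M);\Q)$ has weight $\leq i$ and stability degree $\leq i$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{config}]
Parts (i) and (ii) follow from Theorem \ref{thmcoh} and parts (i) and (iii) of Theorem \ref{main}, with $b=c=1$.

For (iii) we estimate dimensions, as suggested in \cite[Section 5.3.2]{KM}. Put $e=\lfloor\frac{i-1}{d-2}\rfloor$. The Betti numbers of $Y_k$ are bounded in $k$, except that the one in degree $d-1$ is $O(k)$. By the Cartan--Serre theorem, $\pi_i(Y_k)\otimes\Q$ embeds in $H_{i-1}(\Omega Y_k;\Q)$ \cite[Section 16]{FHT}. By the cobar construction \cite{Ad}, the dimension of the latter is at most that of the degree $i-1$ part of the tensor algebra on $\tilde H_{*+1}(Y_k;\Q)$. A word of degree $i-1$ has at most $e$ letters of degree $d-2$, so $\dim\pi^i(Y_k)=O(k^e)$. The fibrations above then give $\dim\pi^i(F_k(M))=O(k^{e+1})$.

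When $M$ is non-compact, $F(M)$ extends to $\FI\#$ up to homotopy (see \cite[Section 6.4]{CEF} and \cite{MW}). So $\pi^i(F(M))$ is an $\FI\#$-module, and hence a direct sum of modules $M(\mu)$. Since $\dim M(\mu)_k=\binom{k}{|\mu|}\dim V_\mu$, only partitions with $|\mu|\leq e+1$ occur. Such a sum has weight and stability degree $\leq e+1$, and Lemma \ref{lemrepstab} gives the range $k\geq2e+2$.
\end{proof}

\begin{example}\label{exR3}
Take $M=\R^3$ and $i=3$. By Cohen's computation \cite[Part III]{CLM}, the algebra $H^*(F_k(\R^3);\Q)$ is generated by classes $x_{uv}=-x_{vu}$ of degree $2$, subject to
\[
x_{uv}^2=0,\qquad x_{uv}x_{vw}+x_{vw}x_{wu}+x_{wu}x_{uv}=0\qquad(u,v,w\text{ distinct}).
\]
The sequence \eqref{eqfive} identifies $\pi^3(F_k(\R^3))$ with the kernel of $\mathrm{Sym}^2H^2\to H^4$, which is the span of these relations. Each relation depends only on the set of its indices, and different sets involve different monomials. So $\pi^3(F_k(\R^3))$ is the sum of the permutation representations on the $2$-element and the $3$-element subsets of $[k]$. The multiplicity of $V(2)_k$ is $1$ for $k=4$ and $2$ for $k\geq5$, and $V(3)_k$ first appears at $k=6$. Thus stability fails in the range $k\geq2(i-1)=4$, and the range $k\geq 6$ of Theorem \ref{config}(iii) is sharp in this case.
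\end{example}

\end{document}
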